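# Off-Shell Equivalence of Field Theory, Dual Geometry and Matrix Model for $SO/Sp$ Gauge Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $\mathcal N=2$ $SO/Sp$ gauge theories deformed by an arbitrary invariant polynomial in the adjoint field, including multi-trace terms and the Pfaffian. For every breaking pattern, we show that the vacua with mutually local massless monopoles are reproduced by a dual geometry with fluxes and by a planar matrix model. The Pfaffian puts a pole in the geometry and a logarithm in the matrix potential. We also prove the equivalence off shell. When the cuts of the geometry have square root endpoints, the Seiberg–Witten and flux superpotentials differ only by massive fields and a holomorphic change of variables. We find the exact ratio of their mass determinants.

## 1. Introduction

The glueball superpotential of an $\mathcal N=1$ gauge theory with an adjoint field $\Phi$ can be computed from fluxes on a Calabi–Yau threefold [1] or from a planar matrix model [2]. For $U(N)$, Cachazo and Vafa [3] proved that the flux computation agrees with the factorization of the Seiberg–Witten (SW) curve. Feng [4] extended the proof to $SO/Sp$, using the orientifold geometry of [5]. He matched the curve and the vacuum value of the superpotential, for single-trace deformations and breaking patterns with all $N_i\neq0$.

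Some of these restrictions have since been removed. Following [6], Ahn and Ookouchi [7] treated single traces of any degree and allowed $N_i=0$. The authors of [8] determined which glueball fields must be kept for factors of low rank. Multi-trace terms for $U(N)$ were linearized by auxiliary fields in [9].

Two questions remain. First, traces do not generate the invariants of $SO(2N)$. The Pfaffian has been included on the field theory side [10, 11], but we know of no dual geometry or matrix model for it.

Second, these comparisons are made on shell, as are those of Hollowood [12] and Ferrari [13]. They match the critical points of two functions of different variables. This does not show that a degenerate vacuum has the same multiplicity, the same number of massless fields or the same singularity in the two descriptions. The closest result is due to Shih [14]. On the one-cut branch of $U(N)$ he related the two second derivatives, and found that the glueball can become massless only together with $\operatorname{Tr}\Phi$.

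In this paper we answer both questions. For any invariant polynomial superpotential and any breaking pattern, we give the dual geometry and show that it reproduces the vacua. We then show that the two superpotentials agree as functions near a vacuum, up to massive fields, and compute the ratio of their Hessians. The precise theorem is in section 3.1. It contains $U(N)$, with any number of cuts, as a special case.

The method is to construct one function $\Psi$ of the branch points and the glueball fields. Integrating out the glueballs gives the field theory superpotential, and integrating out the branch points gives the flux superpotential. The one-cut prototype of $\Psi$ appears in [14], building on [15]. The picture of vacua as intersections of two families of curves is in [12]. Our main tool is a variational formula of the type familiar from Rauch's work and from Whitham theory [16].

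As in [4], the physical inputs are the SW curves, the monopole superpotential and the period formula for the flux superpotential. We make no claim at Argyres–Douglas points, where the monopole description fails. Nor do we give a brane construction of the Pfaffian geometry.

The paper is organized as follows. Section 2 treats the field theory and constructs $\Psi$. Section 3 treats the geometry, proves the theorem and solves an example with a Pfaffian. Section 4 derives the geometry from the matrix model.

## 2. The field theory

The gauge group is $SO(2N)$ with $N\ge3$, $SO(2N+1)$ with $N\ge 2$, or $Sp(2N)$ of rank $N$. Put $\kappa=2,1,-2$ respectively, and
$$t=x^2,\qquad \nu=N-\kappa/2,\qquad q=\Lambda^{2\nu}\ne0 .$$
The Coulomb branch is parametrized by a monic polynomial $P(t)$ of degree $N$. For $SO(2N)$ we have $P(0)=v^2$, where $v$ is $\operatorname{Pf}\Phi$ up to a constant phase. For the other groups we set $v=0$.

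The SW curve is [4, 17]
$$z+\frac{q^2}{z}=B(x),\qquad B=\begin{cases}x^{-\kappa}P(x^2)& SO,\\ x^2P(x^2)+2q& Sp.\end{cases}\tag{2.1}$$
Its genus $N$ form is $\eta^2=\Delta(t)$, where $\Delta=t^{\kappa+1}(B^2-4q^2)$ is monic of degree $2N+1$. The operators $u_r=\frac1{2r}\operatorname{Tr}\Phi^{2r}$ are read off from the large root of (2.1) [7, 15]:
$$\log z=\nu\log t-\sum_{r\ge1}u_rt^{-r}.\tag{2.2}$$
Together with $v$ they generate all polynomials on the Coulomb branch. The general deformation is therefore a polynomial $\mathcal W(u_1,\dots,u_K,v)$.

We call a point *regular* if all roots of $\Delta$ are simple or double, with one exception. For $SO(2N)$ at $v=0$ the root $t=0$ has multiplicity at least three, and we allow three or four. Multiplicity three corresponds to an unbroken $SO(2)$, and we call this an *$SO(2)$ point*. Multiplicity four corresponds to a massless monopole in each factor of an $SO(4)$. The regular points are those where the massless particles are mutually local.

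A regular point is a vacuum exactly when $\mathcal W$ is critical on the locus where its massless monopoles stay massless [1, 4]. Let $X$ be the set of nearby points at which the multiple roots of $\Delta$ keep their multiplicities, and define
$$W_{\rm field}=\mathcal W|_X .\tag{2.3}$$
Away from $SO(2)$ points, $X$ is the monopole locus and the vacua are the critical points of $W_{\rm field}$. At an $SO(2)$ point, $X$ is the slice $v=0$ of the monopole locus. The equations of that locus and the $u_r$ are even in $v$, so there is one further F-term equation,
$$\partial\mathcal W/\partial v=0 .\tag{2.4}$$

### 2.1 The problem in terms of branch points

Write $\Delta=H^2f$, where $H$ and $f$ are monic and $f$ has simple roots $a_0,\dots,a_{2n}$. There are two cases.

* The origin is *open* if the group is $Sp(2N)$ or $f(0)\neq0$. We set $\theta=0$.
* Otherwise it is *closed*. We set $\theta=1$ and $a_0=0$.

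Let $F=f/t^\theta$. Its roots $a=(a_\theta,\dots,a_{2n})$ will be called the branch points, and $j$ will run over them. At a regular point they are simple roots of $\Delta$. Until section 2.3 we assume $F(0)\ne0$.

Now let the branch points vary freely, and put $\sigma^2=tf(t)$. Choose disjoint cuts: $I_0$ from $0$ to $a_0$, and $I_k$ from $a_{2k-1}$ to $a_{2k}$ for $k=1,\dots,n$. In the closed case $I_0$ is a point. On the first sheet $\sigma\sim t^{n+1}$.

Let $\alpha_k$ be a counterclockwise loop around $I_k$. Let $w_k$ be an endpoint of $I_k$, with $w_0=0$. Join each $w_k$ to a distant point $t_*$ by a path $C_k$. The paths avoid the cuts and meet only at $t_*$.

The matrix
$$\mathcal A_{kl}=\frac1{2\pi i}\oint_{\alpha_k}\frac{t^l\,dt}{\sigma},\qquad 0\le k,l\le n,\tag{2.5}$$
is invertible. Indeed, a combination of these forms with vanishing $\alpha$-periods has no residues. It is then a holomorphic form with vanishing $A$-periods, hence zero.

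Given numbers $\nu_k$ with $\sum_k\nu_k=\nu$, there is thus a unique form
$$T=\frac{p(t)\,dt}{\sigma},\qquad \deg p= n,\qquad \frac1{2\pi i}\oint_{\alpha_k}T=\nu_k .$$
Let $L$ be its primitive, normalized at large $t$ by
$$L=\nu\log t-\sum_{r\ge1}u_r(a)\,t^{-r}.$$
Continue $L$ from $t_*$ along $C_k$ and put $b_k(a)=L(w_k)$. In the closed case $b_0$ is the finite part, $\lim_{t\to0}(L-\nu_0\log t)$.

We call $(\nu_k,\beta_k)$ *admissible fluxes* if $\sum_k\nu_k=\nu$, if
$$\nu_k\in\mathbb Z,\qquad e^{2\beta_k}=q^2\qquad(k\ge1),$$
and if the data at the origin are as follows.

| origin | group | $\nu_0$ | $\beta_0$ | $v$ |
|---|---|---|---|---|
| open | $Sp(2N)$ | $\mathbb Z$ | $e^{\beta_0}=q$ | $0$ |
| open | $SO(2N+1)$ | $\mathbb Z+\frac12$ | $e^{2\beta_0}=-q^2$ | $0$ |
| open | $SO(2N)$ | $\mathbb Z$ | $e^{2\beta_0}=q^2$ | $0$ |
| closed | $SO(2N+1)$ | $-\frac12$ | variable | $0$ |
| closed | $SO(2N)$ | $-1$ | variable | $\pm e^{\beta_0/2}$ |
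| closed | $SO(2N)$ | $0$ | variable | $0$ |

The sign of $v$ is part of the discrete data. In the semiclassical notation of [4], $\nu_k=N_k$ for $k\geq1$ and $\nu_0=N_0-\kappa/2$. The closed rows correspond to the factors $SO(1)$, $SO(0)$ and $SO(2)$.

**Lemma 1.** *(a) At a regular point the cuts can be chosen so that $\log z=L$, the fluxes are admissible and $b_k=\beta_k$ for all $k$. Moreover $p(a_j)\ne0$.*

*(b) If the fluxes are admissible and $b_k(a)=\beta_k$ for all $k$, then $e^L$ is the function $z$ of a point of the Coulomb branch with $\Delta=H^2f$.*

*(c) Near a regular point, (a) and (b) identify $X$ biholomorphically with the solutions of $b_k=\beta_k$.*

*Proof.* (a) We have $z-q^2/z=x^{-\kappa-1}H\sqrt f$ and $\sigma=x\sqrt f$. Hence
$$d\log z=\frac{dB}{z-q^2/z}=\frac{tP'-\frac\kappa2P}{H}\,\frac{dt}{\sigma}.$$
The form $d\log z$ has only simple poles, and only where $B$ is infinite. This happens at infinity and, in the closed case, possibly at the origin. So the first factor on the right is a polynomial $p$ of degree $n$.

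At a branch point $B=\pm2q$, so $z^2=q^2$. The root is simple, so $dB/dt\ne0$ and $p(a_j)\neq0$. For $k\ge1$, $z$ is single valued around $I_k$, so $\nu_k\in\mathbb Z$.

An open origin for $SO$ requires $P(0)=0$, and for $SO(2N)$ it requires $t^4\mid\Delta$. Thus $B(0)=2q,\,0,\,\pm2q$ in the first three rows. These are the stated conditions on $e^{\beta_0}=z(0)$.

At a closed origin, $\nu_0=\pm\kappa/2$ if $P(0)\ne0$, and $\nu_0=0$ at an $SO(2)$ point. Since $\nu>\kappa/2$, we have $n\ge1$. Moving $I_1$ across the origin reverses the sign of $\nu_0$, so we can take $\nu_0\le0$. For $\nu_0=-1$ we then have $z\simeq P(0)/t$, which gives $e^{b_0}=v^2$.

(b) Lift the cuts to the $x$-plane. The flux around the central cut is $2\nu_0$, so all periods of $T$ on the cut plane lie in $2\pi i\mathbb Z$. Thus $z=e^L$ is single valued there, with $z(-x)=(-1)^{2\nu}z(x)$.

The values of $L$ at the two ends of $I_k$ differ by $\pm\pi i\nu_k$. The flux conditions therefore give $z^2=q^2$ at every branch point. Since $T$ changes sign across a cut, the product of the two boundary values of $z$ is constant along the cut, and it equals $q^2$.

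It follows that $B=z+q^2/z$ has no cuts. It grows like $x^{2\nu}$ and has the parity of $z$. Its only possible finite pole is at a closed origin, of order $2|\nu_0|$. For $Sp(2N)$, the condition $e^{\beta_0}=q$ gives $B(0)=2q$. In each case $B$ has the form (2.1), and for $\nu_0=-1$ with a closed origin we get $P(0)=e^{\beta_0}=v^2$.

Finally, $H=x^{\kappa+1}(z-q^2/z)/\sqrt f$ is a rational function of $t$ with $H^2f=\Delta$. It is a polynomial because $f$ has simple roots.

(c) The discrete data are constant on $X$ by continuity. A nearby solution of $b_k=\beta_k$ gives $\Delta=H^2f$ with the same degrees and the same behaviour at the origin, so it lies in $X$.

The coefficients of $P$ are polynomials in the $u_r(a)$, and $v$ is given by the table. Conversely the $a_j$ are simple roots of $\Delta$, so they are holomorphic in a whole neighbourhood in the Coulomb branch. ∎

### 2.2 The function $\Psi$

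Introduce variables $g_1,\dots,g_K$ and $S_0,\dots,S_n$, and put $V(t)=\sum_r g_rt^r/r$. Since $\mathcal A$ is invertible, there is a unique polynomial $Q$ such that
$$R=\frac{Q(t)\,dt}{\sigma}=\big(V'(t)+O(1/t)\big)dt,\qquad -\frac1{2\pi i}\oint_{\alpha_k}R=S_k .\tag{2.6}$$
It is linear in $(g,S)$ and holomorphic in $a$. We write $\partial_j=\partial/\partial a_j$, at fixed $t,\nu_k,g_r,S_k$.

**Lemma 2.** *For all $a$, $g$ and $S$,*
$$\partial_j\Big(\sum_rg_ru_r-\sum_kS_kb_k\Big)=c_j\,Q(a_j),\qquad c_j=\frac{p(a_j)}{a_jf'(a_j)} .\tag{2.7}$$

*Proof.* The $\alpha$-periods of $T$ are fixed, so $\partial_jL$ is single valued on the first sheet. At infinity it equals $-\sum_r\partial_ju_r\,t^{-r}$. Contracting a large circle onto the cuts gives
$$-\sum_rg_r\,\partial_ju_r=\sum_k\frac1{2\pi i}\oint_{\alpha_k}R\;\partial_jL .$$
Near $I_k$ write $\partial_jL=\partial_jb_k+\phi_k$, where $\phi_k=\partial_j\int_{w_k}^tT$. The first term contributes $-S_k\,\partial_jb_k$.

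The function $\phi_k$ is odd under $\sigma\to-\sigma$, so $R\phi_k$ is single valued across the cut. At an endpoint other than $a_j$ we have $\phi_k=O(\sigma)$, and $R\phi_k$ is regular. At $a_j$ we have $\phi_k=-p/\sigma+O(\sigma)$. There $R\phi_k$ has a simple pole with residue $-c_jQ(a_j)$, because $\sigma^2=tf$.

At a closed origin, $\partial_jL=\partial_jb_0+O(t)$ and $R$ has at most a simple pole, so the contribution is again $-S_0\,\partial_jb_0$. Adding the terms gives (2.7). ∎

At a regular point all $c_j$ are nonzero. We use this to show that $u_1,\dots,u_n$ are coordinates on $X$. Let
$$J=\det\frac{\partial(b_\theta,\dots,b_n,u_1,\dots,u_n)}{\partial(a_\theta,\dots,a_{2n})}.$$
Let $Q_k$ be the polynomial $Q$ for $S_k=1$ with all other variables zero. Define $Q^{(r)}$ likewise for $g_r=1$, allowing any $r$. Lemma 2 gives
$$\partial_jb_k=-c_jQ_k(a_j),\qquad \partial_ju_r=c_jQ^{(r)}(a_j).$$
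The $Q_k$ have degree at most $n$ and coefficient matrix $-\mathcal A^{-1}$. The polynomial $Q^{(r)}$ is monic of degree $n+r$. So the matrix of values of $Q_0,\dots,Q_n,Q^{(1)},\dots,Q^{(n)}$ at the roots of $f$ has squared determinant $\operatorname{disc}(f)/(\det\mathcal A)^2$. Here $\operatorname{disc}$ is the squared Vandermonde determinant of the roots.

In the closed case $S_0$ is minus the residue of $R$ at the origin. Hence only $Q_0$ is nonzero at $a_0=0$, and $Q_0(0)^2=F(0)$. Also $\operatorname{disc}f=F(0)^2\operatorname{disc}F$. In both cases we obtain
$$J^2=\frac{F(0)^\theta\operatorname{disc}F}{(\det\mathcal A)^2}\prod_jc_j^2\ \neq\ 0 .\tag{2.8}$$

Now introduce further variables $U_1,\dots,U_K$ and define
$$\boxed{\ \Psi=\mathcal W(U,v)+\sum_rg_r\big(u_r(a)-U_r\big)+\sum_kS_k\big(\beta_k-b_k(a)\big)\ }\tag{2.9}$$
with $v$ as in the table. The variables are $a,S,g,U$ and, in the closed case, $\beta_0$.

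The $g_r$ and $S_k$ are Lagrange multipliers for $n+1+K$ constraints, which we denote by $\chi_m$. By (2.8), the functions $\chi_m,u_1,\dots,u_n$ are local coordinates replacing $a$, $U$ and the variable $\beta_0$. The Jacobian is $\pm J$. By Lemma 1, the locus $\chi=0$ is $X$.

We can therefore write $\mathcal W(U,v)=W_{\rm field}(u_1,\dots,u_n)+\sum_m\chi_mh_m$ with holomorphic $h_m$. Absorbing the $h_m$ into the multipliers gives
$$\Psi=W_{\rm field}(u_1,\dots,u_n)+\sum_{m=1}^{n+1+K}\chi_m\tilde\chi_m .\tag{2.10}$$
This is the first reduction of $\Psi$.

By Lemma 2, the equations $d\Psi=0$ are
$$Q=FM\quad\text{for some polynomial }M,\tag{2.11}$$
$$b_k=\beta_k,\qquad U_r=u_r(a),\qquad g_r=\frac{\partial\mathcal W}{\partial U_r},\qquad S_0=-\frac v2\frac{\partial\mathcal W}{\partial v}\ \text{ if the origin is closed}.\tag{2.12}$$

### 2.3 The $Sp(2N)$ case with $F(0)=0$

For $Sp(2N)$ a simple root of $\Delta$ may pass through the origin. Call it $a_0$, and take $I_0$ to be the short cut. Since $z$ is finite and nonzero at the origin, $\nu_0=0$. We therefore allow $a_0=0$ in the first row of the table when $\nu_0=0$.

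The matrix $\mathcal A$ stays holomorphic and invertible at $a_0=0$. Since $\nu_0=0$, in a fixed disc around $I_0$ we have
$$L=b_0+h(t)\sqrt{t(t-a_0)},\qquad b_0=\frac1{2\pi i}\oint_{\alpha_0}\frac{L\,dt}{\sqrt{t(t-a_0)}},$$
with $h$ holomorphic in $t$. The second formula shows that $b_0$ is holomorphic in $a$, including at $a_0=0$. Cauchy's formula then shows the same for $h$.

Differentiating the first formula gives $c_0=h(a_0)/\big(2\sqrt{f'(a_0)}\big)$. This extends $c_0$ holomorphically to $a_0=0$. There $h(0)=d\log z/dt|_{t=0}$, which is nonzero at a regular point because $B-2q$ has a zero of order exactly two in $t$.

So Lemma 1 holds with $c_0\ne0$ in place of $p(a_0)\neq0$. The other identities of this section and the next extend by continuity.

## 3. The dual geometry

### 3.1 The geometry and the statement of the equivalence

Put $W'(x)=\sum_rg_rx^{2r-1}$. We take the threefold $\zeta_1\zeta_2+\zeta_3^2+y(x)^2=0$, where $y=W'(x)+O(1/x)$ and
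$$y^2=W'(x)^2+\varphi(x^2)+\theta\,\frac{S_0^2}{x^2}=\frac{M(t)^2F(t)}{t^\theta},\tag{3.1}$$
with $\varphi$ a polynomial. For an open origin and constant $M$ this is the geometry of [4, 5]. Roots of $M$ are unshrunk double points of the curve, which account for the factors with $N_i=0$. The pole is new. By (2.12) it is present only when $\mathcal W$ depends on the Pfaffian.

The periods of the holomorphic three-form reduce to those of $y\,dx$ [1]. From (3.1) we have $2y\,dx=FM\,dt/\sigma$. Conversely, if $Q=FM$, then $y=xR/dt$ has the form (3.1). Thus *the dual geometries are exactly the solutions of (2.11)*, with $R=2y\,dx$ and glueball fields $S_k$.

To define the dual periods, let $S=\sum_kS_k$ and let $Y=V(t)-S\log t+O(1/t)$ be the primitive of $R$. Continue it along $C_k$ to get $Y(w_k)$. At a closed origin, $Y(w_0)$ means $\lim_{t\to0}(Y+S_0\log t)$.

Slit the disc $|t|<|t_*|$ along all $I_k\cup C_k$. Its positively oriented boundary consists of the large circle followed by the slits in some order. Let $\epsilon_{kl}=-\epsilon_{lk}$ equal $1$ if slit $l$ comes after slit $k$, and put
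$$\Pi_l=Y(w_l)+\pi i\sum_k\epsilon_{kl}S_k .$$
Up to sign and cutoff terms, $\Pi_l$ is the period of $R$ along $C_l$. The last term accounts for the common endpoint of the paths.

The superpotential of the dual theory is
$$W_{\rm geo}=\sum_k\big(\nu_k\Pi_k+\beta_kS_k\big)+\mathcal W(U,v)-\sum_rg_rU_r .\tag{3.2}$$
Its variables are $S,g,U$ and, in the closed case, $\beta_0$. The first sum is the flux superpotential of [1, 4], with the cutoff absorbed into $\Lambda$. The other terms are the auxiliary fields of [9].

For a single-trace $\mathcal W$ the $U_r$ just fix the $g_r$, and only the first sum remains. If the origin is closed and $\mathcal W$ does not involve $v$, then $\beta_0$ sets $S_0=0$. This is the rule of [8] for $SO(0)$, $SO(1)$ and $SO(2)$.

**Theorem.** *Let $\mathcal W(u_1,\dots,u_K,v)$ be any polynomial.*

*(i) A regular point is a critical point of $W_{\rm field}$ if and only if its branch points and fluxes belong to a solution of (2.11) and (2.12). In that case $W_{\rm field}=W_{\rm geo}$ there. Conversely, every solution with admissible fluxes gives a point of the Coulomb branch. If that point is regular it is a vacuum, subject to (2.4) at an $SO(2)$ point.*

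*(ii) Suppose that at such a critical point $M(a_j)\neq0$ for all $j$, so that the cuts have square root endpoints. Then the nearby geometries are parametrized by $(g,S)$, the function $W_{\rm geo}$ is holomorphic, and (2.12) is the condition $dW_{\rm geo}=0$. There is a local biholomorphic change of variables under which*
$$W_{\rm geo}+\sum_{j}\xi_j^2=W_{\rm field}+\sum_{m=1}^{n+1+K}\chi_m\tilde\chi_m .\tag{3.3}$$
*It depends holomorphically on the couplings and on $\log\Lambda$.*

*(iii) Under the same hypothesis, at the critical point,*
$$\det\operatorname{Hess}W_{\rm geo}=(-1)^{K+1}\,\frac{F(0)^\theta}{(\det\mathcal A)^2}\,\prod_j\frac{2c_j}{M(a_j)}\ \det\Big(\frac{\partial^2W_{\rm field}}{\partial u_r\partial u_s}\Big)_{r,s=1}^n .\tag{3.4}$$
*The prefactor is finite and nonzero.*

In the language of singularity theory, (3.3) says that the two superpotentials are stably equivalent, as families. Adding nondegenerate quadratic terms changes neither the local Jacobian ring nor the corank of the Hessian. So the two descriptions have the same local chiral ring, the same multiplicity of the vacuum and the same number of massless neutral fields. They also split in the same way when the couplings are varied. At an $SO(2)$ point these statements refer to the slice $v=0$, as in (2.3).

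Degenerate vacua of every isolated singularity type in $n$ variables occur. Indeed, $u_1,\dots,u_n$ are coordinates on $X$. Multi-trace terms can therefore prescribe any finite part of the Taylor series of $W_{\rm field}$ beyond the linear order, without changing $M$.

The theorem also covers $U(N)$ for $N\geq2$. At the $SO(2)$ points of $SO(2N+2)$, the function $B$ is a monic polynomial of degree $N$ in $t$. Then (2.1) and (2.2) are the curve and operators of $U(N)$, with $t$ as the coordinate. A shift of $t$ ensures $B(0)^2\neq4q^2$. This extends the one-cut result of [14] to all branches.

### 3.2 The flux superpotential from $\Psi$

**Lemma 3.** *For all $a$, $g$ and $S$,*
$$\sum_rg_ru_r-\sum_kS_kb_k=\sum_k\nu_k\Pi_k .\tag{3.5}$$

*Proof.* The function $L$ is single valued on the slit disc, so the integral of $LR$ over the boundary vanishes. Inserting the expansions at infinity, the large circle contributes
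$$2\pi i\Big(\nu Y(t_*)-\pi i\,\nu S-\sum_rg_ru_r\Big).$$
The values of $L$ on the two sides of $C_k$ differ by $2\pi i\nu_k$. These two sides contribute
$$-2\pi i\,\nu_k\big(Y(t_*)-Y(w_k)\big).$$
Let $\nu_k^>$ be the sum of the $\nu_l$ over the slits after slit $k$. On $I_k$, the function $L$ is the constant $b_k+2\pi i\nu_k^>+\pi i\nu_k$ plus a function odd in $\sigma$. The odd part times $R$ cancels between the two sides of the cut. So $I_k$ contributes
$$2\pi i\,S_k\big(b_k+2\pi i\nu_k^>+\pi i\nu_k\big).$$
At a closed origin, replace $I_0$ by a small circle starting at $t=\varepsilon$. The last two contributions then acquire the terms $\mp2\pi i\,\nu_0S_0\log\varepsilon$, which cancel.

Adding everything and using $2\nu_k^>+\nu_k-\nu=\sum_l\epsilon_{kl}\nu_l$ gives (3.5). ∎

Hence $\Psi=W_{\rm geo}$ on every dual geometry. By (2.10), the critical points of $\Psi$ correspond one to one to those of $W_{\rm field}$, with equal critical values. They are the solutions of (2.11) and (2.12). Together with Lemma 1, this proves part (i).

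For part (ii) we compute the second derivatives in $a$ at a solution of (2.11). We have
$$\partial_lR=\Big(\partial_lQ+\frac{Q}{2(t-a_l)}\Big)\frac{dt}\sigma .$$
The bracket is a polynomial, because $Q(a_l)=0$. Its degree is at most $n$ because $g$ is fixed, and the form has zero $\alpha$-periods because $S$ is fixed. So the bracket vanishes. The total derivative of $Q(a_j)$ with respect to $a_l$ is therefore
$$\delta_{jl}Q'(a_j)-\frac{Q(t)}{2(t-a_l)}\Big|_{t=a_j}=\tfrac12\delta_{jl}F'(a_j)M(a_j).$$
By Lemma 2,
$$\partial_j\partial_l\Psi=\tfrac12\,\delta_{jl}\,c_jF'(a_j)M(a_j).\tag{3.6}$$

If all $M(a_j)\ne0$, the implicit function theorem solves (2.11) for $a=a(g,S)$. By Lemma 3, $W_{\rm geo}$ is the value of $\Psi$ at $a(g,S)$, so it is holomorphic. Since $\partial_j\Psi=0$ there, the equations $dW_{\rm geo}=0$ are (2.12).

We now apply the Morse lemma with parameters [18]. It says that near a critical point which is nondegenerate in some of the variables, those variables can be changed, holomorphically in all the others, so that the function becomes its critical value plus a sum of squares. By (3.6) it applies to the $a_j$ and gives
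$$\Psi=W_{\rm geo}+\sum_j\xi_j^2 .$$
Comparing with (2.10) proves (3.3). Both changes of variables are holomorphic in the couplings and in the fixed $\beta_k$, hence in $\log\Lambda$.

### 3.3 The mass determinants

We evaluate $\det\operatorname{Hess}\Psi$ at the critical point in two ways. First, (2.10) gives
$$\det\operatorname{Hess}\Psi=(-1)^{n+1+K}J^2\det\operatorname{Hess}W_{\rm field}.$$
Second, $\operatorname{Hess}W_{\rm geo}$ is the Schur complement of the block (3.6). Since $\deg F$ is $2n$ or $2n+1$, we have $\prod_jF'(a_j)=(-1)^n\operatorname{disc}F$. Hence
$$\det\operatorname{Hess}\Psi=(-1)^n\operatorname{disc}F\,\prod_j\frac{c_jM(a_j)}2\ \det\operatorname{Hess}W_{\rm geo}.$$
Equating the two expressions and inserting (2.8) gives (3.4). This completes the proof of the theorem. ∎

### 3.4 The photon couplings

Away from $SO(2)$ points there are $n$ massless photons. Their coupling matrix is the period matrix of $\eta^2=f(t)$, the normalization of the SW curve. By part (i), $f$ can be read off from the dual geometry, so the geometry determines these couplings too.

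This is not the quotient $\sigma^2=tf(t)$ used for this purpose in [4]. On the curve $y^2=f(x^2)$, the photons correspond to the forms $x^{2l+1}dx/y$, whereas varying the $S_k$ produces the forms $x^{2l}dx/y$.

The difference is already visible for $Sp(2)=SU(2)$, where $P=t-u$ and $f=(t-u)(t^2-ut+4q)$. The curve $\eta^2=f$ degenerates only at the two SW points $u^2=16q$, while $\sigma^2=tf$ also degenerates at $u=0$. The need to modify the $U(N)$ rule for the couplings was noticed in perturbation theory in [19].

### 3.5 An example with the Pfaffian

Take $SO(2N)$ with $\mathcal W=gu_1+hv$. Consider a closed origin with $n=1$, $\nu_0=-1$ and $\nu_1=N$, which corresponds to $SO(2N)\to U(N)$. Write
$$F=t^2+2(\lambda+s)t+(\lambda-s)^2,\qquad \sqrt F\,\big|_{t=0}=\lambda-s .$$
Equation (2.11) gives $M=g$, so
$$y^2=g^2\Big(x^2+2(\lambda+s)+\frac{(\lambda-s)^2}{x^2}\Big),\qquad S_0=-g(\lambda-s),\qquad S_1=-2gs .$$
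The curve is uniformized by $t=(\zeta-\lambda)(\zeta-s)/\zeta$, and $e^L=\zeta^{N-1}(\zeta-s)/(\zeta-\lambda)$. We read off
$$u_1=-N\lambda-(N-2)s,\qquad e^{b_0}=\lambda^{N-2}(\lambda-s)^2,\qquad e^{2b_1}=\lambda^{N-2}s^N .$$
The equations (2.12) say that $e^{2b_1}=q^2$, $v^2=e^{b_0}$ and $hv=2g(\lambda-s)$. Their solution is
$$\lambda^{N-2}=\frac{4g^2}{h^2},\qquad s^N=\frac{q^2h^2}{4g^2},\qquad W=-g\big((N-2)\lambda+Ns\big).$$
For generic $h$ these are $N(N-2)$ vacua, each with one photon. Each of the $N-2$ classical vacua is split $N$ ways by gaugino condensation. None of them arises from the polynomial geometry of the mass term, which has a single cut.

The example also checks (3.4). Direct differentiation gives
$$\det\operatorname{Hess}W_{\rm geo}=-\frac{N(N-2)(\lambda-s)}{8g\lambda s},\qquad \frac{d^2W_{\rm field}}{du_1^2}=\frac{gN(N-2)}{2\big(N^2\lambda-(N-2)^2s\big)} .$$
Here $p=(N-1)t-(\lambda-s)$ and $(\det\mathcal A)^{-2}=F(0)$. The prefactor in (3.4) is therefore
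$$-\frac{p(a_1)p(a_2)}{4g^2\lambda s}=-\frac{(\lambda-s)\big(N^2\lambda-(N-2)^2s\big)}{4g^2\lambda s},$$
which is the ratio of these two quantities.

## 4. The matrix model

It remains to obtain the geometry and its periods from a matrix model. As in [2, 4], we work at the planar saddle point.

Take the Lie algebra model of [4, 20], with eigenvalues $\pm x_I$ and $t_I=x_I^2$, and insert $\prod_It_I^{\mu/g_s}$. For even orthogonal matrices this insertion is $(\operatorname{Pf}\Phi)^{2\mu/g_s}$, up to a phase. The partition function is
$$Z=\int\prod_Idt_I\,t_I^{\mu/g_s\mp1/2}\prod_{I<J}(t_I-t_J)^2\,\exp\Big(-\frac1{g_s}\sum_IV(t_I)\Big).\tag{4.1}$$
The upper sign is for even orthogonal matrices and the lower sign for the other two series. This sign does not affect the planar limit. We set $\mu=0$ for an open origin. For a closed origin we set $\mu=S_0$ and put no eigenvalues at $t=0$.

The saddle point equation is
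$$V'(t_I)-\frac\mu{t_I}=2g_s\sum_{J\ne I}\frac1{t_I-t_J}.$$
Let $\omega=g_s\sum_I(t-t_I)^{-1}$. Multiplying by $g_st_I/(t-t_I)$ and summing over $I$ gives, in the planar limit,
$$t\omega^2-(tV'-\mu)\,\omega+\varpi(t)=0,\qquad \varpi=g_s\sum_I\frac{tV'(t)-t_IV'(t_I)}{t-t_I}.$$
The function $\varpi$ is a polynomial. Put $R=(V'-\mu/t-2\omega)\,dt$ and $y=xR/dt$. Then
$$y^2=W'(x)^2-2\mu V'(t)-4\varpi(t)+\frac{\mu^2}{x^2},$$
which is (3.1). A cut carrying $m_k$ eigenvalues has $S_k=2g_sm_k$.

Write $Z\simeq\exp(-\mathcal F/2g_s^2)$, where
$$\mathcal F=2g_s\sum_I\big(V(t_I)-\mu\log t_I\big)-2g_s^2\sum_{I\ne J}\log(t_I-t_J).$$
The normalized primitive of $R$ is $Y=V-\mu\log t-2g_s\sum_J\log(t-t_J)$. Adding one eigenvalue at $w_k$ changes $S_k$ by $2g_s$ and $\mathcal F$ by $2g_sY(w_k)$. At a closed origin, $\partial\mathcal F/\partial\mu=-2g_s\sum_I\log t_I$, which is the finite part $Y(w_0)$. In all cases, therefore,
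$$\frac{\partial\mathcal F}{\partial S_k}=\Pi_k .$$
This holds up to a constant linear combination of the $S_l$, which comes from the branches of the logarithms and is absorbed into the $\beta_l$. So (3.2) is computed by the planar free energy of (4.1), and the theorem applies to the matrix model as well.

For instance, take $\mathcal W=\sum_rg_ru_r+hv$ on a branch with $v\ne0$. Eliminating $\beta_0$ gives
$$W_{\rm eff}=\sum_{k\ge1}\Big(N_k\frac{\partial\mathcal F}{\partial S_k}+\beta_kS_k\Big)-\frac{\partial\mathcal F}{\partial S_0}+S_0\Big(\log\frac{4S_0^2}{h^2}-2\Big).\tag{4.2}$$
The Pfaffian thus brings back the field $S_0$, which is set to zero when $h=0$. It enters the matrix model as the coefficient of the logarithm in the potential.
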